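\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Quasi-greedy bases are norming]{A short proof that quasi-greedy Markushevich bases are norming}
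\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 46B15, 46B20.}
\keywords{Quasi-greedy bases, norming subspaces, separation of convex sets, Baire category.}

\begin{document}

\begin{abstract}
We give a short proof of Berasategui's theorem that the coordinate functionals of a quasi-greedy Markushevich basis of a Banach space span a norming subspace. One separation of convex sets produces the norming functionals, with the same constant and under the same weak forms of quasi-greediness. The version that assumes only pointwise boundedness of some weak greedy sums then follows from Baire's theorem.
\end{abstract}

\maketitle

\section{Introduction and background}

The Thresholding Greedy Algorithm of Konyagin and Temlyakov \cite{KT} approximates a vector $f$ of a Banach space $\XX$ by those terms of its expansion $\sum_n\xx_n^*(f)\xx_n$ whose coefficients are largest in modulus. The basis $\XB=(\xx_n)_{n\in\NN}$ is quasi-greedy when these approximants are bounded by a fixed multiple of $\norm{f}$ or, equivalently by a theorem of Wojtaszczyk \cite{Wo}, when they always converge to $f$. The algorithm ignores the order of the basis, so it makes sense for Markushevich bases, and one would like to know how much of the theory of Schauder bases survives in that setting.

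For a Schauder basis, the adjoints of the partial sum projections show that the span of the dual system $\XB^*=(\xx_n^*)_{n\in\NN}$ is norming. Albiac, Ansorena, Bern\'a and Wojtaszczyk obtained the same conclusion for bidemocratic quasi-greedy bases, and asked whether quasi-greediness alone suffices \cite[Problem 13.7]{AABW}. Berasategui \cite{B} proved that it does. His results cover the weak greedy sums of \cite{Go,DKSW} and the algorithms with gaps of \cite{Oi}, and come in two forms. In the first, a uniform bound $K$ on suitable weak greedy sums gives a $K^{-1}$-norming subspace \cite[Theorem 3.4]{B}. In the second, pointwise boundedness of those sums gives a norming subspace \cite[Theorem 3.8]{B}.

The proofs in \cite{B} are the only earlier ones we know of. For the first theorem, the norming property is recast in terms of distances to the tails of the basis, and the condition obtained is checked by contradiction, by constructing a block sequence and averaging it \cite[Lemma 3.1, Corollary 3.3]{B}. The second theorem needs two more lemmas \cite[Lemmas 3.6 and 3.7]{B} and a gliding hump construction with several interlocking sequences of vectors and parameters.

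In this note we deduce both theorems from one short lemma. We separate a ball from a translate of a cube of vectors with small coefficients. A functional that is bounded below on such a cube has summable coefficients, so it lies in the closed span of $\XB^*$. This proves the first theorem, and moving the center of the ball to a point supplied by Baire's theorem proves the second. Neither proof involves tail spaces, block sequences or a recursive construction.

We keep two elementary observations from the proof of \cite[Theorem 3.4]{B}: a large gap between coefficients leaves only one weak greedy set, and a support can be padded to an admissible cardinality. Both are proved in Section~\ref{sec:setting}. The category argument is modelled on the classical proof of the uniform boundedness principle.

One hypothesis needs a comment. In the first theorem we assume that $\XB^*$ is bounded, as is customary in greedy approximation (see \cite{AABW} or \cite[Section 2]{ABM}). This is used in the proof of \cite[Theorem 3.4]{B}, though it is not listed in the statement. After proving the two theorems in Section~\ref{sec:main}, we show in Section~\ref{sec:remarks} that the first one is false without this hypothesis, and that quasi-greedy systems with unbounded dual are nevertheless norming, with another constant.

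\section{General setting and notation}\label{sec:setting}

We work in an infinite dimensional real or complex Banach space $\XX$, and write $\lin{S}$ for the linear span of a set $S$. Besides Baire's theorem and the uniform boundedness principle, we use the Hahn--Banach theorem in the following form: if $C\subset\XX$ is nonempty and convex, and $\norm{u}\ge r>0$ for all $u\in C$, then some $h^*\in\XX^*$ of norm one satisfies $\re h^*\ge r$ on $C$. This is obtained by separating $C$ from the open ball of radius $r$ about the origin \cite[Theorem 3.4]{Ru}.

\subsection{Fundamental minimal systems}
A \emph{system} for $\XX$ is a sequence $\XB=(\xx_n)_{n\in\NN}$ with dense span that admits biorthogonal functionals $\XB^*=(\xx_n^*)_{n\in\NN}\subset\XX^*$. It is a \emph{Markushevich basis} when $\XB^*$ separates points. For $f\in\XX$ and finite $A\subset\NN$, put $\supp(f):=\{n:\xx_n^*(f)\ne0\}$ and
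\begin{gather*}
P_A(f):=\sum_{n\in A}\xx_n^*(f)\xx_n,\qquad \norm{f}_\infty:=\sup_{n\in\NN}\abs{\xx_n^*(f)},\\
\norm{f}_*:=\sup\left\{\abs{f^*(f)}: f^*\in\lin{\XB^*},\ \norm{f^*}\le1\right\}.
\end{gather*}
The seminorm $\norm{\cdot}_*$ is continuous, and so is $\norm{\cdot}_\infty$ when $\XB^*$ is bounded. The subspace $\lin{\XB^*}$ is \emph{$c$-norming} if $\norm{f}_*\ge c\norm{f}$ for all $f\in\XX$, and \emph{norming} if this holds for some $c>0$. For finite $A\subset\NN$ and $\delta>0$, we consider the cube
\[
Q(A,\delta):=\left\{g\in\lin{\xx_n:n\notin A}:\norm{g}_\infty<\delta\right\}.
\]

\subsection{Greedy-like properties}
Let $0<t\le1$. A finite set $A$ is \emph{$t$-greedy} for $f$ if $\abs{\xx_n^*(f)}\ge t\abs{\xx_k^*(f)}$ whenever $n\in A$ and $k\notin A$, and \emph{greedy} if this holds with $t=1$. We write $\cG(f,m,t)$ for the family of $t$-greedy sets of $f$ with $m$ elements. A system with bounded dual is \emph{$K$-quasi-greedy} if $\norm{P_A(f)}\le K\norm{f}$ for every $f\in\XX$ and every greedy set $A$ of $f$.

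Call a finite nonempty set $A$ \emph{$t$-dominant} for $f$ if
\[
\norm{f-P_A(f)}_\infty<t\min_{n\in A}\abs{\xx_n^*(f)}.
\]
In that case,
\begin{equation}\label{eq:unique}
\cG(f,\abs{A},t)=\{A\}.
\end{equation}
Indeed, any other set of the same size contains some $k\notin A$ and omits some $n\in A$, and $\abs{\xx_k^*(f)}<t\abs{\xx_n^*(f)}$.

\subsection{Further notation}
Fix an unbounded sequence $(d_j)_{j\in\NN}$ of positive integers and a sequence $(t_j)_{j\in\NN}$ in $(0,1]$. The set
\[
\cD:=\left\{f\in\lin{\XB}:\abs{\supp(f)}=d_j\text{ for some }j\right\}
\]
is dense in $\XX$, because the support of any vector of $\lin{\XB}$ can be enlarged to some size $d_j$ by adding arbitrarily small coefficients. For each $f\in\cD$, fix $j=j(f)$ with $d_j=\abs{\supp(f)}$, and let
\[
Q_f:=Q\Big(\supp(f),\ t_j\min_{n\in\supp(f)}\abs{\xx_n^*(f)}\Big).
\]
By definition, for every $g\in Q_f$,
\begin{equation}\label{eq:cube}
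\supp(f)\text{ is $t_{j(f)}$-dominant for }f+g,\quad\text{and}\quad P_{\supp(f)}(f+g)=f.
\end{equation}

\section{Main results}\label{sec:main}

We begin with the lemma on which both theorems rest.

\begin{lemma}\label{lem:sep}
Let $\XB$ be a system for $\XX$ with $\XB^*$ bounded. Let $f\in\XX$, let $A\subset\NN$ be finite, and let $\delta,r>0$. If $\norm{f+g}\ge r$ for all $g\in Q(A,\delta)$, then there is $f^*\in\lin{\XB^*}$ with $\norm{f^*}=1$ and $\abs{f^*(f)}\ge r$.
\end{lemma}

\begin{proof}
The set $f+Q(A,\delta)$ is convex, so some $h^*\in\XX^*$ of norm one satisfies $\re h^*(f+g)\ge r$ for all $g\in Q(A,\delta)$. Since the signs of the coefficients of $g$ can be chosen freely, taking the infimum over $g$ gives
\begin{equation}\label{eq:key}
\re h^*(f)-\delta\sum_{n\notin A}\abs{h^*(\xx_n)}\ge r.
\end{equation}
As $\XB^*$ is bounded, it follows that $\sum_n h^*(\xx_n)\xx_n^*$ converges absolutely in $\XX^*$. Its sum agrees with $h^*$ on $\XB$, so it equals $h^*$. If $h^*(\xx_n)=0$ for all $n\notin A$, take $f^*=h^*$. Otherwise \eqref{eq:key} gives $\re h^*(f)>r$, and we take for $f^*$ a sufficiently long partial sum of the series, divided by its norm.
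\end{proof}

The uniform theorem, \cite[Theorem 3.4]{B}, is now immediate.

\begin{theorem}\label{thm:uniform}
Let $\XB$ be a system for $\XX$ with $\XB^*$ bounded, and let $K\ge1$. Assume that, whenever $f\in\lin{\XB}$ and $j\in\NN$, some $A\in\cG(f,d_j,t_j)$ satisfies $\norm{P_A(f)}\le K\norm{f}$. Then $\lin{\XB^*}$ is $K^{-1}$-norming, and each $f\in\cD$ admits $f^*\in\lin{\XB^*}$ with
\begin{equation}\label{eq:exact}
f^*(f)=\norm{f}\qquad\text{and}\qquad\norm{f^*}\le K.
\end{equation}
When $d_j=j$ for all $j$, every $f\in\lin{\XB}$ admits such a functional. These conclusions apply to every $K$-quasi-greedy system.
\end{theorem}

\begin{proof}
Let $f\in\cD$ and $g\in Q_f$. By \eqref{eq:unique} and \eqref{eq:cube}, the hypothesis for $f+g$ and $j(f)$ says that $\norm{f}\le K\norm{f+g}$. Lemma~\ref{lem:sep} with $r=\norm{f}/K$ provides a functional, a scalar multiple of which satisfies \eqref{eq:exact}. Thus $\norm{f}_*\ge\norm{f}/K$ on $\cD$, and by density on $\XX$.

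If $d_j=j$ for all $j$, then $\cD=\lin{\XB}\setminus\{0\}$, and $f^*=0$ serves for $f=0$. A $K$-quasi-greedy system satisfies the hypothesis with $d_j=j$ and $t_j=1$.
\end{proof}

For the pointwise theorem, \cite[Theorem 3.8]{B}, we apply the lemma to a translate of $f$.

\begin{theorem}\label{thm:pointwise}
Let $\XB$ be a system for $\XX$. Assume that for each $f\in\XX$ one can choose sets $A_{f,j}\in\cG(f,d_j,t_j)$, $j\in\NN$, with $\sup_j\norm{P_{A_{f,j}}(f)}<\infty$. Then $\lin{\XB^*}$ is norming.
\end{theorem}

\begin{proof}
Every $f\in\XX$ has a finite nonempty $t_1$-greedy set, so $\norm{f}_\infty<\infty$. By the uniform boundedness principle, $\XB^*$ is bounded.

For $N\in\NN$, let $U_N$ consist of all $u\in\XX$ that have, for some $j$, a $t_j$-dominant set $A$ with $\abs{A}=d_j$ and $\norm{P_A(u)}>N$. For fixed $j$ and $A$ these conditions are strict inequalities between continuous functions of $u$, so $U_N$ is open. By \eqref{eq:unique}, such a set $A$ must be $A_{u,j}$, so the hypothesis gives $\bigcap_N U_N=\emptyset$. By Baire's theorem, some $U_N$ is not dense. It therefore misses an open ball, say with center $h$ and radius $r>0$.

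Let $f\in\cD$ with $\norm{f}>N$. By \eqref{eq:cube} we have $f+Q_f\subset U_N$, so $\norm{f-h+g}\ge r$ for all $g\in Q_f$. Lemma~\ref{lem:sep}, applied to $f-h$, gives
\[
\norm{f-h}_*\ge r.
\]
By density, this holds for all $f\in\XX$ with $\norm{f}>N$. Taking $f=h+u$, we get $\norm{u}_*\ge r$ whenever $\norm{u}>N+\norm{h}$. By homogeneity, $\lin{\XB^*}$ is $r/(N+\norm{h})$-norming.
\end{proof}

\begin{remark}
As in \cite{B}, the Markushevich property is a consequence of either theorem and need not be assumed. The last proof also shows that if $\XB^*$ is bounded and its span is not norming, then every $U_N$ is dense. So for a dense $G_\delta$ set of vectors $f$, \emph{every} choice of sets $A_j\in\cG(f,d_j,t_j)$ gives an unbounded sequence $(P_{A_j}(f))_{j\in\NN}$.
\end{remark}

\section{Some remarks on unbounded dual systems}\label{sec:remarks}

Nothing in this section is needed for the proofs above. The proof of \cite[Theorem 3.4]{B} obtains the boundedness of $\XB^*$ from the uniform boundedness principle, as we did in Theorem~\ref{thm:pointwise}. This is valid when $\cG(f,d_1,t_1)\neq\emptyset$ for all $f\in\XX$, and under that reading Theorem~\ref{thm:uniform} contains the whole of that result. A hypothesis on $\lin{\XB}$ alone does not force $\XB^*$ to be bounded, and the conclusion may then fail, as a rescaled summing basis shows.

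\begin{example}
Let $\XX=c_0$, with its usual norm and unit vectors $(\ee_n)_{n\in\NN}$, and put
\[
\xx_n:=5^{-n}(\ee_1+\dots+\ee_n),\qquad \xx_n^*(f):=5^n\big(f(n)-f(n+1)\big).
\]
Let $A$ be a nonempty greedy set of $f\in\lin{\XB}$, and let $m=\min A$. The $k$th entry of $\sum_{n\ge m}\xx_n^*(f)\xx_n$ is $f(\max\{k,m\})$, so this vector has norm at most $\norm{f}$. For $n\notin A$ we have $\abs{\xx_n^*(f)}\le\abs{\xx_m^*(f)}\le2\cdot5^m\norm{f}$. Hence
\[
\norm{P_A(f)}\le\norm{f}+\sum_{n>m}2\cdot5^{m-n}\norm{f}=\tfrac32\norm{f}.
\]
So all the hypotheses of Theorem~\ref{thm:uniform} except the boundedness of $\XB^*$ hold with $K=3/2$, for any $(d_j)$ and $(t_j)$. However, the entries of each $f^*\in\lin{\XB^*}\subset\ell_1$ add up to zero, so $\abs{f^*(\ee_1)}\le\norm{f^*}/2$. Thus $\norm{\ee_1}_*\le1/2<K^{-1}$.
\end{example}

If one drops the boundedness of $\XB^*$ from the definition of quasi-greediness, only the norming constant is affected. To see this, we add a truncation to the averaging argument of \cite[Corollary 3.3]{B}.

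\begin{proposition}
Let $\XB$ be any system for $\XX$ such that $\norm{P_A(f)}\le K\norm{f}$ for every $f\in\lin{\XB}$ and every greedy set $A$ of $f$. Then $\lin{\XB^*}$ is $(K^2+K)^{-1}$-norming.
\end{proposition}

\begin{proof}
Let $0\ne f\in\lin{\XB}$ and $s>\norm{f}_*$. For each $m$, the functionals vanishing on $\lin{\xx_n:n>m}$ belong to $\lin{\XB^*}$, so by the Hahn--Banach theorem the distance from $f$ to that subspace is less than $s$. Hence there are $g_i\in\lin{\XB}$ with $\norm{f+g_i}<s$ such that $f,g_1,g_2,\dots$ have pairwise disjoint supports.

Let $h_i$ be obtained from $g_i$ by deleting the coefficients of modulus greater than $\norm{f}_\infty$. The deleted indices form a greedy set of $f+g_i$, so $\norm{f+h_i}\le(K+1)s$. The average $v_l:=(h_1+\dots+h_l)/l$ satisfies $\norm{v_l}_\infty\le\norm{f}_\infty/l$, so $\supp(f)$ is a greedy set of $f+v_l$ for large $l$. Then
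\[
\norm{f}\le K\norm{f+v_l}\le K(K+1)s.
\]
Let $s$ decrease to $\norm{f}_*$ and use the density of $\lin{\XB}$.
\end{proof}

\end{document}
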